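# Searching over terrains: a short proof and a better ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Berg, van Beusekom, van Mulken, Verbeek and Wulms proved that a zigzag strategy finds a hidden target on a 1.5D terrain with competitive ratio $3\sqrt{19/2}\approx 9.2466$. We prove this in half a page, for the same strategy and with the same constant, using one supporting line and the Cauchy–Schwarz inequality. A separate argument, which can be checked by hand, lowers the best known ratio for the problem from $9.12725$ to below $9.1217$.

## 1. Introduction

A *terrain* is a continuous piecewise linear function $T:\mathbb R\to\mathbb R$ with $T(0)=0$ and finitely many pieces over each bounded interval. A point $(x,y)$ is *free* if $y\ge T(x)$. Two points *see* each other if the segment joining them is free.

A searcher starts at $O=(0,0)$ and follows a free path until it sees an unknown target $t$ on the graph of $T$. We always assume that $O$ does not see $t$. Let $\mathrm{OPT}$ be the infimum of the lengths of free paths from $O$ to a point that sees $t$. The *competitive ratio* of a strategy is the supremum, over all $T$ and $t$, of the distance it travels divided by $\mathrm{OPT}$.

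### Previous results

For searching on a line, doubling has the optimal ratio $9$ (Beck and Newman [1]). De Berg et al. [2] introduced the terrain problem and gave the lower bound $\sqrt{82}$. Their main theorem [2, Theorem 2] says that a doubling zigzag $P_s$ of slope $s=\sqrt2/6$ achieves the ratio $3\sqrt{19/2}$. The proof uses ten lemmas and the Beck–Newman lower bound. It puts a worst-case instance into a normal form by translating and rotating a visibility ray and moving peaks of the terrain.

The best bounds I know are due to Langetepe and Gans [3]: the optimal ratio lies between $9.06357$ and $9.12725$. Their upper bound uses a different zigzag of constant slope. They first study searching for a ray in an empty half-plane, where they maximize a trigonometric ratio function numerically. They then adapt the strategy to terrains by a separate geometric argument.

### What is new

The main contribution is a short proof of the theorem of [2], in a form valid for every slope.

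**Theorem 1.** *For every $s>0$, the strategy $P_s$ has competitive ratio at most $K\sqrt{1+s^2}$, where*
$$K=\max\Bigl\{9,\ \sqrt{9+4/s^2}\Bigr\}.$$
*For $s=\sqrt2/6$ we have $K=9$, and the competitive ratio is exactly $3\sqrt{19/2}$.*

Both earlier analyses ask when the searcher crosses a visibility ray. We ask instead when it passes *vertically above the endpoint of the competing path*. This removes the need for visibility rays, geodesics, deformations of the instance, derivatives and numerical optimization. Section 2 contains the entire proof and uses no outside result.

The remaining sections are independent supplements. Section 3 improves the upper bound of [3].

**Theorem 2.** *Under the usual normalization $\mathrm{OPT}\ge1$, there is a strategy with competitive ratio at most*
$$C=\tfrac34\sqrt{65}+\tfrac{123}{40}<9.1217 .$$

Neither strategy needs to know the terrain in advance. Section 4 shortens the proof of the other upper bound in [2], which concerns 2.5D terrains. We do not revisit the lower bounds for general strategies, and we do not claim that $C$ is optimal.

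## 2. Proof of Theorem 1

### The strategy of [2]

The *right excursion from height $h>0$* starts at $(0,h)$ and flies to the right with slope $s$. Whenever the terrain blocks it, it climbs along the terrain until it can resume slope $s$. In other words, it follows the graph of
$$\varphi_h(x)=sx+\max\Bigl\{h,\ \max_{0\le \xi\le x}\bigl(T(\xi)-s\xi\bigr)\Bigr\}.$$
When it meets the line $y=2h-sx$, it turns and follows that line back to $(0,2h)$. The way back is free because it lies above the way out. Left excursions are defined symmetrically.

The path $P_s$ concatenates the excursions from the heights $h=s2^i$, $i\in\mathbb Z$, going right for odd $i$ and left for even $i$. As in [2], it starts with infinitesimal steps.

We use three immediate facts.

* **(F1)** For each side and each $H>0$, some excursion to that side starts at a height in $[H,4H)$.
* **(F2)** The path always rises with absolute slope at least $s$. Hence its length up to height $Y$ is at most $Y\sqrt{1+s^2}/s$. This way of charging length to height is from [2].
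* **(F3)** If $q$ sees $t$, then so does every point vertically above $q$, since raising $q$ raises the segment $qt$.

### The upper bound

Let $\gamma$ be a free path of length $d$ from $O$ to a point $q=(a,b)$ that sees $t$. The facts above treat both sides alike, so assume $a\ge0$. By (F2) and (F3), it suffices to show that $P_s$ visits a point $(a,Y)$ with $b\le Y\le sKd$.

**Step 1: a supporting line.** Among the points of $\gamma$ with $0\le x\le a$, let $(u,v)$ maximize $y-sx$, and put $m=v-su\ge0$. The path $\gamma$ passes over every $x\in[0,a]$, visits $(u,v)$, and ends at $q$. Therefore
$$T(x)\le m+sx\ \text{ on }[0,a],\qquad b\le m+sa, \tag{1}$$
$$d\ \ge\ \sqrt{u^2+v^2}+(a-u)\ \ge\ a. \tag{2}$$

**Step 2: an excursion that passes above $q$.** Put $H=\max\{2sa,\ m/2+sa\}$. This is positive, since otherwise $a=m=0$ and $q=O$. Take the right excursion from a height $h\in[H,4H)$. By (1) and $h\ge H$,
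$$\varphi_h(a)\ \le\ sa+\max\{h,m\}\ \le\ 2h-sa. \tag{3}$$
So this excursion does not turn before reaching $x=a$.

* If $h\ge m$, it passes $x=a$ on the way out at height $Y=h+sa$.
* If $h<m$, it passes $x=a$ on the way back at height $Y=2h-sa<2m$.

In both cases $Y\ge m+sa\ge b$, by (3) and (1). In both cases we also have
$$Y\le 4H+sa=\max\{9sa,\ 2m+5sa\}.$$

**Step 3: Cauchy–Schwarz.** By (2), $9sa\le sKd$ and
$$2m+5sa=(3su+2v)+5s(a-u)\le\sqrt{9s^2+4}\,\sqrt{u^2+v^2}+5s(a-u)\le sKd .$$
Hence $Y\le sKd$, as required. For $s^2=1/18$ we get $K=\sqrt{9+72}=9$, and the bound is $9\sqrt{19/18}=3\sqrt{19/2}$. ∎

### Exactness

Let $T=0$ except for a symmetric V-shaped pit of depth $9s$ over $[1+\varepsilon,1+3\varepsilon]$, with $t$ at its bottom. Then $\mathrm{OPT}\le1+\varepsilon$, and every point below height $9s$ that sees $t$ has $x>1$. The path $P_s$ is never blocked and stays in $x\le 1$ up to height $9s$. It therefore travels at least $9\sqrt{1+s^2}$. Letting $\varepsilon\to0$ shows that the bound is exact whenever $K=9$. ∎

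**Remarks.** The upper bound uses no property of visibility except (F3). It therefore holds for reaching any unknown upward-closed set of free points.

If $\mathrm{OPT}\ge1$ is known, the infinitesimal steps can be removed as in [2]. Take an initial part of $P_s$ that has length less than $1$ and ends on the $y$-axis, and replace it by a vertical segment. The omitted part cannot see $t$, and the path only gets shorter.

## 3. A better ratio: proof of Theorem 2

We follow the plan of Langetepe and Gans [3]: design a guide path for the empty half-plane, then show that the terrain does no harm. Our guide has two slopes instead of one, and we handle the terrain with one linear invariant. Throughout this section, $\kappa=4/5$.

### 3.1 Seeing the target means meeting a line

The following is a precise form of the visibility-ray observation in [2, 3].

**Lemma 3.** *There is a nonvertical line $L$, passing strictly above $O$, such that every free path from $O$ first sees $t$ exactly when it first meets $L$.*

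*Proof.* By symmetry, let $t_x>0$. Among the lines through $t$ that lie on or above the terrain over $[0,t_x]$, let $L$ be the lowest over that interval. Since $T$ is piecewise linear, $L$ exists and touches the terrain at a point $z$ with $0\le z_x<t_x$. It passes strictly above $O$, because $O$ does not see $t$.

As long as a free path from $O$ stays strictly below $L$, it stays to the left of $z$. Its segment to $t$ then passes under $z$, so it does not see $t$.

Suppose the path first meets $L$ at $p$, so $p_x\le z_x$. The terrain is on or below $L$ over $[0,t_x]$. If $p_x<0$, the same holds over $[p_x,0]$, because the path has flown over that interval without rising above $L$. So $p$ sees $t$. ∎

### 3.2 The guide

Let $G$ be the polygonal path from $O$ that is invariant under $(x,y)\mapsto(-2x,2y)$ and has the consecutive vertices
$$Z=(1,\,0.525),\quad A'=(-0.5,\,0.7125),\quad Z'=(-2,\,1.05),\quad A=(1,\,1.425),\quad 4Z=(4,\,2.1).$$
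The segment from $Z'$ to $A$ has slope $1/8$ and length $3\sqrt{65}/8$. The segment from $A$ to $4Z$ has slope $9/40$ and length $123/40$. All other segments are scaled, and possibly mirrored, copies of these two.

Write $\ell(p)$ for the length of $G$ up to $p$. Since $\ell(4Z)=2\ell(Z')$, we have
$$\ell(Z')=2\ell(Z)=\tfrac38\sqrt{65}+\tfrac{123}{40}<6.1,\qquad \ell(A)=2\ell(A')=C.$$

**Lemma 4.** *Let $d>0$. Within length $Cd$, the guide visits:*

**(a)** *a point $(d,Y)$ with $Y\ge d/2$, arriving there while moving to the right;*

**(b)** *for each $\mu\in[0,\kappa]$, a point $(X,Y)$ with $Y+\mu X=d\sqrt{1+\mu^2}$.*

*Proof.* Both claims are invariant under multiplying $d$ by $4$.

(a) Assume $1\le d\le4$ and take the point with $x=d$ between $A$ and $4Z$. Its height is $1.2+0.225d\ge d/2$. It is reached after length $C+\frac{41}{40}(d-1)\le Cd$.

(b) Put $f(x,y)=(y+\mu x)/\sqrt{1+\mu^2}$ and assume $f(Z)\le d\le f(4Z)$. Call $p\in G$ *timely* if $\ell(p)\le Cf(p)$. If both ends of a straight piece of $G$ are timely, then so is the whole piece. By continuity, it suffices to find a timely subpath along which $f$ goes from $f(Z)$ to $f(4Z)$.

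Since $\sqrt{1+\mu^2}\le1+\mu$, we have $f(Z)\ge0.525$ and $f(A)\ge1$. So $Z$, $A$ and $4Z$ are timely. If $\mu\le0.175$, then $f(A')\ge0.625/1.02>0.5$ and $f(Z')\ge0.7/1.02>0.68$. In that case all five vertices are timely, and we are done.

Now let $\mu\ge0.175$ and put $\nu=\mu+1/8\ge 0.3$. The point
$$W=A-\frac{0.9}{\nu}\Bigl(1,\frac18\Bigr)$$
lies between $Z'$ and $A$ and satisfies $f(W)=f(Z)$. Moreover,
$$\ell(W)=C-\frac{0.9}{\nu}\cdot\frac{\sqrt{65}}8\le C\Bigl(1-\frac{0.099}{\nu}\Bigr).$$
So the subpath $W,A,4Z$ is timely provided that
$$g(\mu)+\frac{0.099}{\nu}\ge1,\qquad\text{where } g(\mu)=f(Z)=\frac{0.525+\mu}{\sqrt{1+\mu^2}}. \tag{4}$$

The derivative $g'(\mu)=(1-0.525\mu)(1+\mu^2)^{-3/2}$ is positive and decreasing on $[0,\kappa]$. Also $g(0.175)>0.6875$ and $g(0.5)>0.915$.

* For $\mu\in[0.175,0.5]$, concavity gives $g(\mu)\ge0.4775+0.7\nu$. By the AM–GM inequality, the left side of (4) is at least $0.4775+2\sqrt{0.0693}>1$.
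* For $\mu\in[0.5,0.8]$, the left side of (4) is at least $0.915+0.099/0.925>1$. ∎

The mirror image of $G$ is a scaled copy of $G$, so it also satisfies Lemma 4.

### 3.3 The strategy

Run the guide $G(\tau)=(X,Y)$ and the searcher $P(\tau)=(x,y)$ simultaneously, both at unit speed. Fix a time $\tau_0\in(0,1]$ at which the guide is on the $y$-axis. The searcher flies straight up until $\tau_0$. After that it obeys two rules.

* While the guide moves away from the axis, the searcher copies its velocity. Whenever the terrain blocks this, the searcher climbs along the terrain instead.
* While the guide moves towards the axis, the searcher copies its velocity until the searcher reaches the axis, and then flies straight up.

The way back is free because it lies above the way out. We claim that for all $\tau\ge\tau_0$,
$$x\text{ lies between }0\text{ and }X,\qquad y+\kappa|x|\ \ge\ Y+\kappa|X|. \tag{5}$$

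The first statement follows from the rules, since climbing only reduces horizontal speed. The second holds at $\tau_0$. It is preserved while the velocities agree, and while the searcher flies up the axis with the guide approaching it.

It remains to consider climbing. Then the guide moves outward at an inclination $\alpha$ with $\tan\alpha\in\{1/8,\,9/40\}$, and the searcher moves outward at an inclination $\theta\in[\alpha,\pi/2]$. The left and right sides of the inequality grow at rates $\psi(\theta)$ and $\psi(\alpha)$, where $\psi=\sin+\kappa\cos$. The value $\psi(\alpha)$ is $7.4/\sqrt{65}$ or $1$, so $\psi(\alpha)\le1=\psi(\pi/2)$. Since $\psi$ is concave on $[0,\pi/2]$, we get $\psi(\theta)\ge\psi(\alpha)$. This proves (5).

### 3.4 The competitive ratio

After a reflection if necessary, the line $L$ of Lemma 3 has slope $-\mu\le0$. Let $\gamma$ be a free path of length $d$ from $O$, stopped at the first point $q=(a,b)$ that sees $t$. Then $q\in L$, $|q|\le d$ and $d\ge1$. By Lemma 3, it suffices to find a time $\tau\le Cd$ at which the searcher is on or above $L$, that is,
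$$y+\mu x\ge b+\mu a. \tag{6}$$
The points supplied by Lemma 4 are at distance at least $d\ge\tau_0$ from $O$. So (5) applies when the guide visits them.

**Case $\mu\le\kappa$.** Take the time given by Lemma 4(b). By (5), $y-Y\ge\kappa|X-x|\ge\mu(X-x)$. Hence
$$y+\mu x\ge Y+\mu X=d\sqrt{1+\mu^2}\ge b+\mu a .$$

**Case $\mu>\kappa$.** Take the time given by Lemma 4(a). By (5),
$$y+\kappa x\ \ge\ 1.3\,d\ >\ d\sqrt{1+\kappa^2}\ \ge\ b+\kappa a. \tag{7}$$
If $x\ge a$, adding $(\mu-\kappa)x\ge(\mu-\kappa)a$ gives (6).

Suppose instead that $x<a$. Then $x<d=X$, so the searcher has been blocked during its current outward flight. Let $(u,v)$ be its last point of contact with the terrain so far. Then $0\le u\le x$, $v\ge0$ and $y\le v+\frac9{40}(x-u)$.

The path $\gamma$ passes through or above $(u,v)$ and later reaches abscissa $a>x$. Thus $d\ge\sqrt{u^2+v^2}+(x-u)$. Since $\kappa+\frac9{40}<\sqrt{1+\kappa^2}$, Cauchy–Schwarz gives
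$$y+\kappa x\le(v+\kappa u)+\bigl(\kappa+\tfrac9{40}\bigr)(x-u)\le d\sqrt{1+\kappa^2}.$$
This contradicts (7), and Theorem 2 follows. ∎

## 4. The 2.5D upper bound

De Berg et al. also obtain the ratio $O(\sqrt\lambda)$ for a known $\lambda$-Lipschitz terrain $T:\mathbb R^2\to\mathbb R$ with $T(0)=0$, and show that this order is optimal. We keep their ingredients, namely doubling, a spanning tree on $O(\lambda)$ points and a visibility cone, but avoid their case analysis.

**Proposition 5** ([2, Theorem 4]). *If $\lambda\ge1$ and $\mathrm{OPT}\ge1$, there is a strategy with competitive ratio at most $160\sqrt\lambda$.*

*Proof.* We perform one round for each $D=1,2,4,\dots$. Put $r=D/\sqrt\lambda$ and $H=D+\lambda r\le2D\sqrt\lambda$. Let $R$ be the connected component of $0$ in $\{p:|p|\le D,\ T(p)\le D\}$. Choose a maximal set $N\subseteq R$ that contains $0$ and has pairwise distances at least $r$. Comparing areas gives $|N|\le(2\sqrt\lambda+1)^2\le9\lambda$.

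The open discs of radius $r$ about $N$ cover the connected set $R$. So $N$ has a spanning tree with edges shorter than $2r$, and $T\le D+\lambda r=H$ on these edges. In round $D$, fly up to height $H$, traverse the tree depth-first at that height, and return to $O$. This costs at most $2H+4r|N|\le40D\sqrt\lambda$.

Suppose that a free path of length $d\le D$ from $O$ ends at a point $q=(p,z)$ that sees $t$. Then $p\in R$ and $z\le D$. Pick $n\in N$ with $|n-p|<r$, and put $e=(n-p,\,H-z)$. Since $H-z\ge\lambda|n-p|$, adding a nonnegative multiple of $e$ to a free point gives a free point. Hence the segment from $t$ to $q+e=(n,H)$ is free, and round $D$ finds $t$.

The first round with $D\ge d$ has $D<2d$. The total cost is therefore less than $80D\sqrt\lambda<160\sqrt\lambda\,d$. ∎
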